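\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amsmath,amsfonts,amssymb}

\newtheoremstyle{mytheorem}{4pt}{4pt}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{mytheorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand*{\R}{\ensuremath{\mathbb{R}}}
\newcommand*{\e}{\ensuremath{\varepsilon}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of weak-strong uniqueness]
{A short proof of weak-strong uniqueness for measure-valued solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brenier, De Lellis and
Sz\'ekelyhidi that an admissible measure-valued solution of the
incompressible Euler equations on $\R^n$ agrees with any finite energy
solution which has the same initial data and whose symmetric gradient
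lies in $L^1_tL^\infty_x$.

The proof consists of one estimate for the scalar product of the two
solutions, applied twice. It needs neither the pressure, nor Korn's
inequality, nor any enlargement of the class of test functions.
\end{abstract}

\maketitle

\section{Introduction}

Measure-valued solutions of the incompressible Euler equations go back to
DiPerna and Majda \cite{DM}, who used them to record the oscillations and
concentrations that may survive the vanishing viscosity limit. In
\cite[Theorem 2]{BDS} Brenier, De Lellis and Sz\'ekelyhidi showed that,
if their energy never exceeds that of the initial data, they have the
weak-strong uniqueness property. Very little is asked of the strong
solution $v$. As in the earlier result of Lions on dissipative solutions
\cite[Proposition 4.1]{Lions}, it is enough that
$v\in C([0,T];L^2(\R^n))$ and that the symmetric part $S$ of $\nabla v$
belongs to $L^1_tL^\infty_x$.

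The reason behind such theorems is the classical relative energy
computation: two smooth, decaying solutions $u$ and $v$ satisfy
\begin{equation}\label{e:formal}
\frac{d}{dt}\int u\cdot v
=\int\bigl(\nabla v:u\otimes u+\nabla u:v\otimes v\bigr)
=\int S:(u-v)\otimes(u-v).
\end{equation}
For $v\in C^1$ on the torus this gives a proof in a few lines, see
Wiedemann's survey \cite[Sections 2 and 3]{W}. Under the hypotheses of
\cite{BDS}, however, $v$ is not a test function, and nearly all the work
goes into justifying \eqref{e:formal}; this difficulty is pointed out in
\cite[Remark 2.2]{W}. The argument of \cite{BDS} localizes $v$ in space.
To remove the localization it derives a bound on $v$ in $L^\infty$ from
the inequalities of Korn and Sobolev, and then a bound on the pressure in
$L^2$. The same bounds enter a separate proof that $v$ conserves energy.
If one argues through dissipative solutions, the approximation reappears
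in the reduction to smooth, compactly supported test fields, see
\cite[Appendix B]{DS}.

The simplest treatment known to us at this regularity, and the closest to
ours, is that of De Rosa, Inversi and Stefani
\cite[Theorem 1.6 and Section 3]{DIS}, which concerns distributional
rather than measure-valued solutions. They enlarge the class of test
functions by density, and use the mollified equation, with its pressure,
to check that the mollification $v_\e$ belongs to this class. They then
prove energy conservation and the relative energy inequality in turn,
each time controlling the errors produced by the commutator
$v_\e\otimes v_\e-(v\otimes v)_\e$ of \cite{CET}.

In this note we prove the full measure-valued theorem without these
steps. The first equality in \eqref{e:formal} is a linear fact. At each
frequency the equations are ordinary differential equations, so the
product rule of calculus gives an exact smoothed version of it, and
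neither solution has to serve as a test function for the other. The
second equality is an integration by parts at a fixed time, after which
the smoothing is removed by pairing $L^\infty$ with $L^1$. Finally, the
resulting estimate is two-sided and does not use admissibility. It can
therefore be applied to $v$ itself, and energy conservation needs no
proof of its own. Continuity in time plays no role, and the argument also
gives stability with respect to the initial data.

The ingredients have a long history, and only their arrangement is
claimed here. The relative energy method is due to Leray \cite{Leray}
and, for conservation laws, to Dafermos \cite{Dafermos} and DiPerna
\cite{DiPerna}. Pairing a solution with a regularized solution is a
device found in Serrin \cite{Serrin} and in Duchon and Robert \cite{DR}.
Our integration by parts is a form of the identity
$\dv(v\otimes v)+\nabla|v|^2/2=2Sv$, which serves the same purpose in
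\cite[Lemma 3.1]{DIS}. The proofs below rely only on textbook measure
theory and Fourier analysis. Section \ref{s:product} contains the product
rule, and Section \ref{s:Euler} the definitions, the theorem and its
proof. We do not discuss the independent result of \cite{BDS} on
hyperbolic systems.

\section{A product rule for divergence-free fields}\label{s:product}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^n;\R^n)$ and
$L^2_\sigma$ for the subspace of divergence-free fields. Integrals with
no domain indicated are over $\R^n$. The products
$a\cdot b=\sum a_jb_j$ and $A:B=\sum A_{jl}B_{jl}$ are bilinear, also for
complex entries, and matrices carry the operator norm.

The Fourier transform $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$ is taken in
space only. For $\e>0$ we define $f_\e$ by
$\widehat{f_\e}=e^{-\e|k|^2}\hat f$, so that $f_\e$ is the convolution of
$f$ with a Gaussian probability density. If $f\in L^2$, then $f_\e$ and
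all its derivatives lie in $L^2\cap L^\infty$, and $f_\e\to f$ in $L^2$
as $\e\to0$. If $f\in L^\infty$, then $|f_\e|\leq\|f\|_\infty$ at every
point, and $f_\e\to f$ weakly$^*$ in $L^\infty$.

Consider $u\in L^\infty(0,T;L^2_\sigma)$, $u_0\in L^2_\sigma$, and a
weakly$^*$ measurable family $(M_t)_{0<t<T}$ of measures on $\R^n$ with
values in the real symmetric matrices and with essentially bounded total
variation. We say that $u$ has \emph{flux} $M$ and \emph{initial data}
$u_0$ if
\begin{equation}\label{e:weak}
\int_0^T\Bigl[(u,\partial_t\phi)+\int\nabla\phi:dM_t\Bigr]dt
=-(u_0,\phi(\cdot,0))
\end{equation}
for every divergence-free $\phi\in C_c^\infty(\R^n\times[0,T);\R^n)$.

\begin{lemma}\label{l:product}
Let $u,v$ have fluxes $M,N$ and initial data $u_0,v_0$. Then, for a.e.\
$t$ and all $\e>0$,
\begin{equation}\label{e:product}
(u(t),v_\e(t))-(u_0,(v_0)_\e)
=\int_0^t\Bigl[\int\nabla v_\e:dM_s+\int\nabla u_\e:dN_s\Bigr]ds.
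\end{equation}
\end{lemma}

\begin{proof}
Let $g_t$ be the tempered distribution $u(t)-u_0+\dv\int_0^tM_s\,ds$.
Take $\chi\in C_c^\infty(0,T)$ and
$\psi=(\partial_lf)e_j-(\partial_jf)e_l$ with $f\in C_c^\infty(\R^n)$.
For $\phi=\psi(x)\int_t^T\chi$, equation \eqref{e:weak} reads
$\int_0^T\chi(t)\langle g_t,\psi\rangle\,dt=0$. Letting $f$ run through a
countable set which is dense in the Schwartz space, we find that $g_t$ is
curl-free for a.e.\ $t$. For such $t$ the locally integrable function
$\hat g_t(k)$ is parallel to $k$ almost everywhere, whereas $\hat u(k,t)$
and $\hat u_0(k)$ are orthogonal to $k$. Applying the orthogonal
projection $P_k$ onto $k^\perp$, we see that $\hat u(k,t)$ agrees for
a.e.\ $k$ with
$$
a(k,t):=\hat u_0(k)-i\int_0^tP_k\widehat{M_s}(k)\,k\,ds.
$$
Let $b$ be the corresponding representative of $\hat v$. Since
$\widehat{M_s}(k)$ and $\widehat{N_s}(k)$ are bounded, $a$ and $b$ are
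Lipschitz in $t$ for fixed $k$. They are also orthogonal to $k$, so $P_k$
drops out when we differentiate their product:
$$
(a\cdot\bar b)(k,t)-(a\cdot\bar b)(k,0)
=\int_0^t\Bigl[\widehat{M_s}:\overline{(ib\otimes k)}
+\overline{\widehat{N_s}}:(ia\otimes k)\Bigr]ds.
$$
Multiply by $(2\pi)^{-n}e^{-\e|k|^2}$ and integrate in $k$. Fubini's
theorem applies because $a,b\in L^\infty_tL^2_k$ and
$|k|e^{-\e|k|^2}\in L^2$. Now $e^{-\e|k|^2}ia\otimes k$ and
$e^{-\e|k|^2}ib\otimes k$ are the Fourier transforms of $\nabla u_\e$ and
$\nabla v_\e$. Hence \eqref{e:product} follows from Plancherel's theorem
on the left and, on the right, from the formula
$\int h\,d\mu=(2\pi)^{-n}\int\hat h\,\overline{\hat\mu}\,dk$ and its
conjugate, valid for finite real measures $\mu$ and continuous real $h$
with $\hat h\in L^1$.
\end{proof}

\section{Measure-valued solutions of Euler}\label{s:Euler}

A \emph{weak solution} of the Euler equations is a field
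$v\in L^\infty(0,T;L^2_\sigma)$ with flux $v\otimes v\,dx$. For
measure-valued solutions we use, like \cite{BDS}, the description of
Alibert and Bouchitt\'e \cite{AB} by triples $(\nu,\nu^\infty,\lambda)$.
Here $\lambda=\lambda_t(dx)\otimes dt$ is a nonnegative measure on
$\R^n\times(0,T)$, and $\nu_{x,t}$ and $\nu^\infty_{x,t}$ are Borel
families of probability measures in the variables $\xi\in\R^n$ and
$\theta\in\mathbb{S}^{n-1}$, respectively. With brackets denoting
integration in $\xi$ or $\theta$, we associate to the triple the
quantities
\begin{gather*}
u=\langle\nu,\xi\rangle,\qquad
M_t=\langle\nu,\xi\otimes\xi\rangle\,dx
+\langle\nu^\infty,\theta\otimes\theta\rangle\,\lambda_t,\\
E(t)=\int\langle\nu_{x,t},|\xi|^2\rangle\,dx+\lambda_t(\R^n).
\end{gather*}
Both $\|u(t)\|_2^2$ and the total variation of $M_t$ are at most $E(t)$.

\begin{definition}\label{d:mv}
The triple is a measure-valued solution with initial data
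$u_0\in L^2_\sigma$ if $E\in L^\infty(0,T)$, $\dv u=0$, and
\eqref{e:weak} holds. It is admissible if, in addition,
$E(t)\leq\|u_0\|_2^2$ for a.e.\ $t$.
\end{definition}

In \cite{BDS} the form of $\lambda$ is not prescribed, and admissibility
is expressed by requiring that
$m=\langle\nu,|\xi|^2\rangle\,dx\,dt+\lambda$ satisfy
$$
\iint\varphi(x)\chi(t)\,dm\leq\|\varphi\|_\infty\|\chi\|_1\|u_0\|_2^2
$$
for all continuous, compactly supported $\varphi$ and $\chi$. Letting
$\varphi\uparrow1$ shows that the time marginal of $m$ is at most
$\|u_0\|_2^2\,dt$. By disintegration of measures,
$\lambda=\lambda_t\otimes dt$ and $E\leq\|u_0\|_2^2$ almost everywhere.
Thus Definition \ref{d:mv} covers all the admissible solutions of
\cite{BDS}.

\subsection{Weak-strong uniqueness}

From now on $v$ is a weak solution with initial data $v_0\in L^2_\sigma$,
whose distributional symmetric gradient
$S=\frac12(\nabla v+\nabla v^T)$ satisfies
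\begin{equation}\label{e:S}
\int_0^T\|S(t)\|_\infty\,dt<\infty.
\end{equation}
We compare a measure-valued solution with $v$ by means of
\begin{equation}\label{e:F}
\begin{split}
F(t)&:=\int\langle\nu_{x,t},|\xi-v(x,t)|^2\rangle\,dx+\lambda_t(\R^n)\\
&\phantom{:}=E(t)-2(u(t),v(t))+\|v(t)\|_2^2,
\end{split}
\end{equation}
which is a nonnegative function in $L^\infty(0,T)$.

\begin{theorem}\label{t:main}
Every admissible measure-valued solution with initial data $u_0$
satisfies
\begin{equation}\label{e:stability}
F(t)\leq\|u_0-v_0\|_2^2\,\exp\Bigl(2\int_0^t\|S(s)\|_\infty\,ds\Bigr)
\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
In particular, if $u_0=v_0$, then on $\R^n\times(0,T)$ the measure
$\lambda$ vanishes and $\nu_{x,t}=\delta_{v(x,t)}$ almost everywhere.
\end{theorem}

The case $u_0=v_0$ and $v\in C([0,T];L^2)$ is \cite[Theorem 2]{BDS}. We
deduce the theorem from the following rigorous form of \eqref{e:formal}.

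\begin{proposition}\label{p:cross}
Every measure-valued solution with initial data $u_0$, admissible or not,
satisfies
\begin{equation}\label{e:cross}
\bigl|(u(t),v(t))-(u_0,v_0)\bigr|\leq\int_0^t\|S(s)\|_\infty F(s)\,ds
\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply \eqref{e:cross} first to $v$ itself, that is, to $\nu=\delta_v$ and
$\lambda=0$. For this solution $F=0$, and so $\|v(t)\|_2=\|v_0\|_2$ for
a.e.\ $t$. Now apply \eqref{e:cross} to the given admissible solution.
Together with \eqref{e:F} it yields, for a.e.\ $t$,
$$
F(t)\leq\|u_0\|_2^2-2(u(t),v(t))+\|v_0\|_2^2
\leq\|u_0-v_0\|_2^2+2\int_0^t\|S\|_\infty F\,ds,
$$
and Gronwall's lemma gives \eqref{e:stability}. If $u_0=v_0$, both terms
in the definition of $F$ vanish for a.e.\ $t$, which is the last
assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cross}]
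We use Lemma \ref{l:product} with $N=v\otimes v\,dx$, and compute the two
inner integrals in \eqref{e:product} at a fixed time at which
$u,v\in L^2_\sigma$, $S\in L^\infty$ and $E<\infty$.

In the first integral $\nabla v_\e$ may be replaced by its symmetric part
$S_\e$. Completing the square in $\xi$, we get
\begin{equation}\label{e:first}
\int\nabla v_\e:dM=Q_\e-\int S_\e:v\otimes(v-2u)\,dx,
\end{equation}
where
$$
Q_\e=\int S_\e:\langle\nu,(\xi-v)\otimes(\xi-v)\rangle\,dx
+\int S_\e:\langle\nu^\infty,\theta\otimes\theta\rangle\,d\lambda_s.
$$
Since $|S_\e|\leq\|S\|_\infty$ at every point, we have
$|Q_\e|\leq\|S\|_\infty F$.

For the second integral, let $\delta>0$. The fields $u_\e$ and $v_\delta$
are smooth and divergence-free, hence
$$
\dv\Bigl[(u_\e\cdot v_\delta)\,v_\delta
+\tfrac12|v_\delta|^2(u_\e-v_\delta)\Bigr]
=\nabla u_\e:v_\delta\otimes v_\delta
-S_\delta:v_\delta\otimes(v_\delta-2u_\e).
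$$
The field in square brackets lies in $W^{1,1}(\R^n)$, because its factors
and their derivatives are in $L^2\cap L^\infty$. The right hand side
therefore has integral zero. As $\delta\to0$ the two tensor products
converge in $L^1$, while $S_\delta\to S$ weakly$^*$ in $L^\infty$, and we
obtain
\begin{equation}\label{e:second}
\int\nabla u_\e:v\otimes v\,dx=\int S:v\otimes(v-2u_\e)\,dx.
\end{equation}

Inserting \eqref{e:first} and \eqref{e:second} into \eqref{e:product}
gives
$$
\bigl|(u(t),v_\e(t))-(u_0,(v_0)_\e)\bigr|
\leq\int_0^t\|S\|_\infty F\,ds+\int_0^t|r_\e|\,ds,
$$
with
$$
r_\e=\int S:v\otimes(v-2u_\e)\,dx-\int S_\e:v\otimes(v-2u)\,dx.
$$
As $\e\to0$, both of these integrals tend to $\int S:v\otimes(v-2u)\,dx$
at a.e.\ time. Both are bounded by
$\|S\|_\infty\|v\|_2(\|v\|_2+2\|u\|_2)$, which is integrable in time by
\eqref{e:S}. Dominated convergence now gives \eqref{e:cross}.
\end{proof}

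\end{document}
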